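\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spa}{span}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short proof of the Dajczer--Vlachos theorem\\
on ruled austere submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos attached to each substantial $2$-isotropic surface in
Euclidean space a ruled austere submanifold of codimension two and rank four,
and they characterized the submanifolds that arise. We give a short,
self-contained proof of their theorem, without moving frames or the Codazzi
and Ricci equations. It rests on an intrinsic reflection of the submanifold
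and on one trace formula. We also exhibit a degenerate case that must be
excluded from the characterization, and recover their criterion for the
metric to be Kaehler.
\end{abstract}

A Euclidean submanifold is \emph{austere} when the spectrum of each of its
shape operators, counted with multiplicity, is symmetric about zero. Harvey
and Lawson \cite{HL} singled out this condition because it makes the normal
bundle special Lagrangian. Bryant \cite{Br} settled the three-dimensional
case, and Ionel and Ivey \cite{II} studied the four-dimensional examples ruled
by planes. Dajczer and Florit \cite{DF} described those of rank two, the
\emph{rank} being the codimension in the tangent space of the kernel of the
second fundamental form. Explicit examples of rank four in every dimension
$n\geq 4$ were found by Dajczer and Vlachos \cite{DV2}. Our purpose is to
give a simpler proof of their main theorem.

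We need some terminology. Manifolds are connected. A minimal surface
$g\colon L^2\to\R^{n+2}$ is \emph{$m$-isotropic} if its first $m$ ellipses of
curvature are everywhere circles, possibly of radius zero. It is
\emph{substantial} if it lies in no hyperplane, and \emph{planar} if it lies
in a plane. By analyticity, both properties can be tested on any open subset.
A submanifold $M^n$ is \emph{$(n-2)$-ruled} if it is foliated by open subsets
of affine $(n-2)$-planes, called rulings. A \emph{cross section} is a surface
transversal to the rulings. It is \emph{global} if it meets each ruling
exactly once.

Let $g$ be $1$-isotropic and not planar. Away from isolated points, the
vectors orthogonal to all first and second partial derivatives of $g$ form a
bundle of rank $n-2$. As we shall see, it extends smoothly to a bundle
$\Lambda_g$ over $L^2$. Set
$$
F_g\colon\Lambda_g\to\R^{n+2},\qquad F_g(p,\xi)=g(p)+\xi,
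$$
and give $\Lambda_g$ the metric induced by $F_g$.

\begin{theorem}[Dajczer--Vlachos \cite{DV2}]\label{main1}
Let $n\geq 4$.

{\rm (a)} If $g\colon L^2\to\R^{n+2}$ is substantial and $2$-isotropic, then
$F_g$ is an austere immersion. It is $(n-2)$-ruled with complete rulings, and
its rank is four on an open dense set. The zero section is totally geodesic
and orthogonal to the rulings, and no other cross section has both
properties. The manifold $\Lambda_g$ is complete exactly when $L^2$ is.

{\rm (b)} Let $F\colon M^n\to\R^{n+2}$ be an austere $(n-2)$-ruled isometric
immersion whose rank is four on an open dense set. Let $j\colon L^2\to M^n$ be
a totally geodesic global cross section orthogonal to the rulings. Unless it
is planar, the surface $g=F\circ j$ is $2$-isotropic, and $F=F_g\circ\Psi$ for
an isometry $\Psi$ of $M^n$ onto an open subset of $\Lambda_g$. This subset is
all of $\Lambda_g$ if the rulings are complete.
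\end{theorem}

The words ``unless it is planar'' do not appear in \cite{DV2}, but they cannot
be omitted. For a planar surface $F_g$ is not defined, and the other
hypotheses of (b) do allow this case. Indeed, consider the product of two
helicoids
$$
F(u,v,s,t)=(s\cos u,\,s\sin u,\,u,\,t\cos v,\,t\sin v,\,v),
$$
which appears in the classification of \cite{II}. It is austere, ruled by the
$(s,t)$-planes and of rank four everywhere. The plane $s=t=0$ is a totally
geodesic global cross section orthogonal to the rulings. Note also that $g$
need not be substantial in (b), as the cylinders over the examples in (a)
show. For this reason we have kept substantiality out of the definition of
isotropy.

The proof in \cite{DV2} builds on the corresponding theorem for minimal
submanifolds and $1$-isotropic surfaces in \cite{DV1}. There the shape
operators are computed entry by entry in an adapted frame, with the help of
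eight Ricci equations, and $1$-isotropy is obtained by expanding the
minimality equations as polynomials on the rulings. Austerity in all normal
directions then takes a further computation.

We use no result of these papers. Our starting point is that $\Lambda_g$
carries the metric of a submanifold of the Riemannian product
$L^2\times\R^{n+2}$. This settles completeness and shows that
$\xi\mapsto-\xi$ is an isometry. In (b), averaging $F$ over this isometry
leads to $1$-isotropy. The equivalence of austerity and $2$-isotropy is then
read from the single formula \eqref{trace}.

Several ingredients are borrowed. The construction, the map $\Psi$ and the
block form of the shape operators come from \cite{DV1}, and testing austerity
on the cubic invariant comes from \cite{DV2}. The extension of $\Lambda_g$ is
a version of an argument that \cite{DV1} attributes to Chern. The way we use
the chain rule \eqref{chain} is familiar from the theory of harmonic morphisms
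\cite{BW}.

The same ideas give the second theorem of \cite{DV2}, which plays no role in
the proof of the first. Here holomorphic refers to some constant orthogonal
complex structure on $\R^{n+2}$.

\begin{theorem}[Dajczer--Vlachos \cite{DV2}]\label{main2}
In the situation of Theorem \ref{main1}{\rm (a)}, the metric of $\Lambda_g$ is
Kaehler precisely when $g$ is a holomorphic curve. The immersion $F_g$ is
never holomorphic.
\end{theorem}

\section{The proofs}

Throughout, $g\colon L^2\to\R^{n+2}$ is minimal and not planar. Inner products
and linear maps are extended complex linearly, $|v|^2=\<v,\bar v\>$, and $v$
is called \emph{isotropic} if $\<v,v\>=0$. Tangent vectors are identified with
their images in $\R^{n+2}$.

In a local conformal coordinate $z$, the map $\gamma=g_z$ is holomorphic and
isotropic. Let $b$ be the component of $\gamma'$ normal to $g$. Since
$\<\gamma,\gamma'\>=0$, we have $\gamma'-b\in\C\gamma$. Up to scale, the first
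ellipse of curvature is $\theta\mapsto\re(e^{2i\theta}b)$. So $g$ is
$1$-isotropic if and only if $\<b,b\>=\<\gamma',\gamma'\>=0$. In that case,
differentiation gives
\begin{equation}\label{iso}
\spa\{\gamma,\gamma'\}\perp\spa\{\gamma,\gamma',\gamma''\}.
\end{equation}

Center $z$ at any point and choose a component with $\gamma_k(0)\neq 0$. As
$g$ is not planar, $(\gamma/\gamma_k)'=z^m\beta$ with $\beta$ holomorphic and
$\beta(0)\neq0$. Since $\beta_k=0$, the vectors $\gamma,\beta$ are independent
near $0$, and for $z\neq0$ they span the same plane as $\gamma,\gamma'$. Hence
the zeros of $b$ are isolated. If $g$ is $1$-isotropic, this plane is
isotropic and so meets its conjugate trivially. The equations
$\<\xi,\gamma\>=\<\xi,\beta\>=0$ then define the smooth extension of
$\Lambda_g$.
\medskip

To treat both parts of the theorem at once, let $\pi\colon\Lambda\to L^2$ be
\emph{any} subbundle of rank $n-2$ of $L^2\times\R^{n+2}$ that is orthogonal
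to the first and second partial derivatives of $g$. Put
$F_\Lambda(p,\xi)=g(p)+\xi$.

\begin{lemma}\label{metric}
The map $F_\Lambda$ is an immersion, and it induces the same metric as the
inclusion of $\Lambda$ in the Riemannian product $L^2\times\R^{n+2}$.
Moreover:
\begin{itemize}
\item[(i)] The map $\sigma(p,\xi)=(p,-\xi)$ is an isometry, and the zero
section is totally geodesic and orthogonal to the rulings.
\item[(ii)] $\Lambda$ is complete if and only if $L^2$ is complete.
\item[(iii)] If $g$ is substantial, every totally geodesic cross section
orthogonal to the rulings lies in the zero section.
\end{itemize}
\end{lemma}

\begin{proof}
Take a curve $(p(t),\xi(t))$ in $\Lambda$ and put $x(t)=g(p(t))$.
Differentiating $\<\xi,\dot x\>=0$ gives
$\<\dot\xi,\dot x\>=-\<\xi,\ddot x\>=0$. Therefore
$|\dot x+\dot\xi|^2=|\dot x|^2+|\dot\xi|^2$, which is the first assertion.
Part (i) follows, since the zero section is the fixed point set of $\sigma$.
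Part (ii) holds because $L^2\subset\Lambda\subset L^2\times\R^{n+2}$ are
closed Riemannian submanifolds.

A cross section as in (iii) is locally $g+s$ for a section $s$ of $\Lambda$.
By hypothesis, the first and second partial derivatives of $g+s$ are
orthogonal to $\Lambda$. The same is true of $g$, and hence of $s$. Thus
$|s_u|^2=\<s,s_u\>_u-\<s,s_{uu}\>=0$ for each real coordinate $u$. So $s$ is a
constant vector normal to $g$, and it vanishes because $g$ is substantial.
\end{proof}

Let $P$ be the plane bundle orthogonal to $\Lambda$ in the normal bundle of
$g$, so that $b\in P\otimes\C$. Let $c$ be the component of $\gamma''$ in
$\Lambda\otimes\C$. If $g$ is $1$-isotropic and $\Lambda=\Lambda_g$, the
second ellipse of curvature is $\theta\mapsto\re(e^{3i\theta}c)$ up to scale.
So in that case $g$ is $2$-isotropic if and only if $\<c,c\>=0$.

For a section $\eta$ of $\Lambda$, the derivative $\eta_z$ is normal to $g$.
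Its component $D\eta$ in $P\otimes\C$ is tensorial in $\eta$, and defines a
real linear map $D\colon\Lambda_p\to P_p\otimes\C$. Applying $\partial_z$ to
$\<\eta,\gamma'\>=\<\eta,\bar\gamma'\>=0$ gives
\begin{equation}\label{D}
\<D\eta,b\>=-\<\eta,c\>,\qquad \<D\eta,\bar b\>=0.
\end{equation}
The tangent space of $F_\Lambda$ at $(p,\xi)$ is an orthogonal sum
$\Hc\oplus\Lambda_p$, where $\Hc\otimes\C$ is spanned by
$$
Z=\gamma+D\xi
$$
and $\bar Z$, and $\pi_*Z=\partial_z$. Let $\alpha$ be the second fundamental
form of $F_\Lambda$, and let $(\;)^\perp$ denote the component normal to
$F_\Lambda$. Differentiating sections of $\Lambda$, viewed as vector fields
tangent to the rulings, we get
\begin{equation}\label{mixed}
\alpha(Z,\eta)=(D\eta)^\perp,\qquad \alpha(\eta,\tilde\eta)=0
\qquad\text{for }\eta,\tilde\eta\in\Lambda_p.
\end{equation}
In particular, $\ker D\subset\ker\alpha$ at every point over $p$.

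\begin{lemma}\label{austere}
Let $g$ be $1$-isotropic. If $g$ is $2$-isotropic, then $F_g$ is austere. If
$F_g$ is austere along the zero section, then $g$ is $2$-isotropic.
\end{lemma}

\begin{proof}
By continuity, it suffices to work at points $(p,\xi)$ with $b(p)\neq0$. There
the isotropic vectors $b,\bar b$ span $P\otimes\C$, and \eqref{D} becomes
\begin{equation}\label{D2}
D\eta=-\<\eta,c\>\,\bar b/|b|^2.
\end{equation}
In particular, $Z$ is isotropic.

We first show that $\alpha(Z,\bar Z)=0$. Extend $\xi$ to a section whose first
derivatives at $p$ have no component in $\Lambda$. Then $(g+\xi)_z=Z$ at $p$,
so $\alpha(Z,\bar Z)=(\xi_{z\bar z})^\perp$. Applying
$\partial_z\partial_{\bar z}$ to $\<\xi,\gamma\>=\<\xi,\gamma'\>=0$ gives
$$
\<\xi_{z\bar z},\gamma\>=-\<\xi_{\bar z},\gamma'\>,\qquad
\<\xi_{z\bar z},\gamma'\>=-\<\xi_{\bar z},\gamma''\>.
$$
At $p$ the vector $\xi_{\bar z}=\overline{D\xi}$ is a multiple of $b$, so both
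right-hand sides vanish by \eqref{iso}. Hence the real vector $\xi_{z\bar z}$
lies in $\Lambda_p$, and is tangent to $F_g$, as required.

Together with \eqref{mixed} and \eqref{D2}, this shows that the shape operator
of a normal vector $\nu$ has, on $\Hc\oplus\Lambda_p$, the form
\begin{equation}\label{block}
A_\nu=\begin{bmatrix}S&B^t\\ B&0\end{bmatrix},\qquad
\tr S=0,\qquad BZ=-\frac{\<\bar b,\nu\>}{|b|^2}\,c.
\end{equation}
Thus $A_\nu$ is traceless and has rank at most four. By Newton's identities,
its spectrum is symmetric if and only if $\tr A_\nu^3=0$. Since $S$ is a
traceless symmetric operator on a plane, we have $\tr S^3=0$ and
$SZ=\<SZ,Z\>\bar Z/|Z|^2$. Therefore
\begin{equation}\label{trace}
\tr A_\nu^3=3\tr(B^tBS)
=\frac{6}{|Z|^4|b|^4}\,
\re\Big(\<c,c\>\<\bar b,\nu\>^2\<S\bar Z,\bar Z\>\Big).
\end{equation}
This vanishes if $\<c,c\>=0$. At $\xi=0$ the normal space is $P_p$ and
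$\<S\bar Z,\bar Z\>=\<\bar b,\nu\>$. So austerity there gives
$\re(\<c,c\>\<\bar b,\nu\>^3)=0$ for all $\nu\in P_p$. As $\<\bar b,\nu\>$
takes every complex value, it follows that $\<c,c\>=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) The rulings $g(p)+\Lambda_p$ are complete, so by Lemmas \ref{metric} and
\ref{austere} only the rank remains to be found. The open set where $b\neq0$
and $c\neq0$ is dense. Otherwise \eqref{D2} would give $D=0$ on some open set,
and there $\Lambda_g$ would be a constant subspace normal to the substantial
surface $g$.

Consider a point over this dense set. Being isotropic and nonzero, $c$ is
independent of $\bar c$. Hence $\dim\ker D=n-4$, and the rank is at most four.
A tangent vector of $F_g$ that is normal to $g$ lies in $\Lambda_p$, so
$\bar b$ is not tangent to $F_g$. Choose a normal vector $\nu$ with
$\<\bar b,\nu\>\neq0$. Then $B$ is injective by \eqref{block}, so
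$\ker A_\nu=\ker B^t$ has dimension $n-4$. Thus the rank is four.
\smallskip

(b) Let $\Lambda_p$ be the direction of the ruling through $j(p)$. Since $j$
is totally geodesic, the second fundamental form of $g$ is the restriction of
that of $F$. It is therefore orthogonal to $\Lambda$. It is also traceless,
because $F$ is minimal and its second fundamental form vanishes on the
rulings. So $g$ is minimal and, if it is not planar, the preceding discussion
applies to $g$ and $\Lambda$.

For $x\in M^n$, let $j(q(x))$ be the point where the ruling through $x$ meets
the cross section. The map $q$ is smooth by transversality. The injective map
$$
\Psi\colon M^n\to\Lambda,\qquad \Psi(x)=\big(q(x),F(x)-g(q(x))\big),
$$
satisfies $F=F_\Lambda\circ\Psi$. It is therefore an isometry onto an open
neighborhood of the zero section, and it is onto $\Lambda$ if the rulings are
complete. We identify $M^n$ with its image.

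Minimal isometric immersions are harmonic, and $\sigma$ is an isometry. Hence
$$
g\circ\pi=\tfrac12(F+F\circ\sigma)
$$
is harmonic near the zero section. Regard $z$ as a function on $\Lambda$.
Since $g_{z\bar z}=0$, the chain rule gives
\begin{equation}\label{chain}
0=\Delta(g\circ\pi)
=2\re\big(\Delta z\,\gamma+\<\nabla z,\nabla z\>\,\gamma'\big).
\end{equation}
The component normal to $g$ reads $\re(\<\nabla z,\nabla z\>\,b)=0$. The form
$dz$ vanishes on $\Lambda_p$ and on $\bar Z$, while $dz(Z)=1$. Inverting the
Gram matrix of $Z,\bar Z$, whose determinant is real, we see that
$\<\nabla z,\nabla z\>$ is a nonzero real multiple of $\<\bar Z,\bar Z\>$.
Since $\<Z,Z\>=\<D\xi,D\xi\>$, we obtain
\begin{equation}\label{key}
\re\big(\overline{\<D\xi,D\xi\>}\;b\big)=0
\end{equation}
for small $\xi\in\Lambda_p$, and then for all $\xi\in\Lambda_p$ by
homogeneity.

Let $p$ be such that $b(p)\neq0$ and $F$ has rank four at some point over $p$.
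Such points are dense in $L^2$. As $\ker D\subset\ker\alpha$, the real rank of
$D$ is at least two. By \eqref{D}, its image is then the whole complex line
$$
\ell=\{e\in P_p\otimes\C:\<e,\bar b\>=0\}.
$$
On $\ell$, the function $\<e,e\>$ either vanishes identically or takes every
complex value. The second possibility contradicts \eqref{key}. So $\ell$ is
isotropic, and is its own orthogonal complement in the plane $P_p\otimes\C$.
Hence $\bar b\in\ell$, that is, $\<b,b\>=0$.

By continuity, $g$ is $1$-isotropic. Where $b\neq0$, its real and imaginary
parts span $P$, so $\Lambda=\Lambda_g$ there and hence everywhere. Finally,
$g$ is $2$-isotropic by Lemma~\ref{austere}.
\end{proof}

For the second theorem we use, as \cite{DV2} does, a result of Dajczer and
Rodr\'{\i}guez \cite{DR}: a minimal isometric immersion of a Kaehler manifold
into Euclidean space is pluriharmonic. That is, its Hessian vanishes on
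$(X,\bar Y)$ for all $X,Y$ of type $(1,0)$.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $g$ is holomorphic for $J_0$. Then $J_0\gamma=i\gamma$ and
$J_0\beta=i\beta$. So the equations $\<\xi,\gamma\>=\<\xi,\beta\>=0$ define
$\Lambda_g$ as a complex submanifold of $L^2\times(\R^{n+2},-J_0)$. It is
Kaehler by Lemma \ref{metric}.

Suppose now that $(\Lambda_g,J)$ is Kaehler, and work over a coordinate disc
where $b$ and $c$ do not vanish. Both $F_g$ and $F_g\circ\sigma$ are
pluriharmonic, hence so are the maps $g\circ\pi$ and $\xi$. As in
\eqref{chain}, we get $\re(dz(X)dz(\bar X)\,b)=0$ for all $X$ of type $(1,0)$.
Since $b,\bar b$ are independent, $dz(X)dz(\bar X)=0$. Changing the sign of
$J$ if necessary, we conclude that $z$ is holomorphic. So the rulings are
complex submanifolds, and so is the zero section, which is orthogonal to them.

Complete $z$ to local holomorphic coordinates $z,w_1,\dots,w_r$. The maps
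$\eta_k=\partial\xi/\partial w_k$ are holomorphic. Along the zero section they
span the $(1,0)$-part $E$ of $\Lambda_g\otimes\C$, which is maximal isotropic.
Applying $\partial_z$ to $\<\bar\eta_k,\gamma'\>=0$ gives
$\<\bar\eta_k,c\>=0$, so $c\in\bar E$. By \eqref{iso} we also have
$\gamma''-c\in\spa\{\gamma,\gamma'\}$. Therefore the maximal isotropic bundle
$$
W=\spa\{\gamma,\gamma',\bar\eta_1,\dots,\bar\eta_r\}
$$
is preserved by $\partial_z$. Thus all derivatives of $\gamma$ at a point $p$
lie in $W_p$, and by analyticity $\gamma$ takes its values in $W_p$. This
means that $g$ is holomorphic for the complex structure with $i$-eigenspace
$W_p$.

Finally, suppose that $F_g$ is holomorphic for some $J_1$, and apply the above
to the induced structure $J$. With the sign chosen as before,
$J_1\gamma=i\gamma$, and differentiating gives $J_1c=ic$. But $c\in\bar E$
gives $J_1c=-ic$. This contradicts $c\neq0$.
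\end{proof}

\end{document}
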